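# Short proofs of the Myhill–Nerode theorem for hypergraphs and its two applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bevern, Downey, Fellows, Gaspers and Rosamond proved a Myhill–Nerode theorem for hypergraphs. They used it to show that hypergraph cutwidth is fixed-parameter linear, and that tree automata cannot recognize bounded hypertree width or its variants. We give short proofs of all three theorems. The first follows from four identities for gluing. The second follows by weighting the incidence graph and rearranging a path decomposition once. The third follows from a winding-number argument on a single cycle. The proofs also sharpen the first theorem and extend the third from width 4 to every integer width k ≥ 2.

## 1. Introduction

### 1.1 The theorems

We follow the definitions of [1]. Hypergraphs are finite and may have repeated, singleton and empty hyperedges. Graphs are simple, and their vertices carry colour 1 or 2. The incidence graph I(H) gives colour 1 to the vertices of H and colour 2 to its hyperedges.

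A *t-boundaried graph* has t distinct *boundary* vertices, labelled 1, …, t. Its other vertices are *interior*. Its *sort* is the sequence of colours on the boundary. For two graphs of the same sort, G ⊕ G′ is their disjoint union with equally labelled vertices identified. We work up to isomorphisms that preserve colours and labels, and write ≅ for isomorphism that preserves colours only.

The *small universe* 𝒰ₜ consists of the values of expressions over these operators:

- constants: t isolated boundary vertices, of a sort (1, …, 1, 2, …, 2);
- e: add the edge between the vertices labelled 1 and 2;
- uₐ: unlabel the vertex labelled 1, and give label 1 to a new isolated vertex of colour a;
- γ and ι: shift the labels cyclically, and swap labels 1 and 2;
- ⊕.

For t = 1, omit e and ι. The operators γ and ι generate all permutations of the labels.

A *t-boundaried hypergraph* has t labelled objects, each a vertex or a hyperedge. Gluing identifies equally labelled vertices and unites equally labelled hyperedges. Call a graph *proper* if adjacent vertices have different colours. Then I is a bijection from boundaried hypergraphs to proper boundaried graphs, and it commutes with ⊕. Put ℋₜ = {H : I(H) ∈ 𝒰ₜ}.

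A *property* is a subset F of 𝒰ₜ or ℋₜ that is closed under ≅ within that universe. Write G ∼_F G′ if G and G′ have the same sort and

G ⊕ K ∈ F ⟺ G′ ⊕ K ∈ F

for every *test* K of that sort in the universe. The *index* of F is the number of classes of ∼_F.

**Theorem 1 (Myhill–Nerode for hypergraphs).** *Let 𝓕 ⊆ ℋₜ be a property and let F = I(𝓕) ⊆ 𝒰ₜ. The following are equivalent:*

1. *A finite tree automaton recognizes the expressions whose value lies in F.*
2. *The index p of 𝓕 is finite.*
3. *The index q of F is finite.*

*Moreover, p ≤ q ≤ p + 2ᵗ.*

The set F is called "generator-total" in [1]. The bounds proved there, 2ᵗq ≥ p ≥ q/2ᵗ − 1, follow from ours.

For an ordering v₁, …, vₙ of V(H), the *cut* Cᵢ consists of the hyperedges meeting both {v₁, …, vᵢ} and its complement. The *cutwidth* of H is the minimum of maxᵢ |Cᵢ| over all orderings.

**Theorem 2.** *There are a computable function f and an algorithm that, given k and a hypergraph with n vertices and m hyperedges as a hyperedge list, decides in time f(k)(n + m) whether its cutwidth is at most k.*

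Write hw, ghw and fhw for hypertree width and its generalized and fractional versions. They are defined in Section 4.

**Theorem 3.** *For all integers k ≥ 2 and t ≥ 2k + 3, each of the properties hw ≤ k, ghw ≤ k and fhw ≤ k has infinite index over ℋₜ.*

In [1] this is proved for k = 4 and t ≥ 41. As there, Theorem 1 and Courcelle's theorem [4] imply that these properties are not definable in monadic second-order logic.

### 1.2 Previous proofs, and what is new

**Theorem 1.** The proof in [1] rests on the Myhill–Nerode theorem for graphs [2, 3]. An appendix repairs the textbook proof of that theorem. It converts an expression with a hole into a tree decomposition, re-roots it, and parses it again.

Reducing contexts to gluing is a standard idea [4]. The delicate point is that the resulting test must stay in the small universe. We move one operator at a time across ⊕, which makes this immediate. Neither the graph theorem nor tree decompositions are needed.

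**Theorem 2.** The proof in [1] develops tests, joint cuts, straits and load patterns. It then cites [3] for the correctness of three rules that shorten load patterns, and for the resulting length bound. These rules are a form of the typical sequences of [5, 6]. Hamm [7] later gave a linear-time algorithm that also outputs an ordering. For graphs, Giannopoulou et al. [8] gave a simpler approach by block exchanges and bucket interfaces.

We remove everything specific to hypergraphs by one choice of weights (Lemma 5). What remains is one lemma on path decompositions (Lemma 6), proved in full by an explicit rearrangement.

Several ideas here have precedents:

- The forward direction of Lemma 5 uses the bags of [1].
- For graphs, Jacobsen et al. [9, Lemma 21] use a closely related reduction from cutwidth to pathwidth in a hardness proof.
- The principle behind Lemma 6 is that few alternations between the two sides of a separator suffice. It appears in [8] and in the Dealternation Lemma of Bojańczyk and Pilipczuk [10].
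- Rerouting through minima is used by Bodlaender, Jaffke and Telle [11].
- Computing with small representatives is standard; see [12].

**Theorem 3.** The only earlier proof I know is in [1]. It uses a construction with 28 boundary objects and seven claims about the shape of its decompositions, and then adapts the argument to hw and fhw. We use a new construction and examine a single bag, found as in Sperner's lemma. One argument covers all three widths.

### 1.3 Standard tools

Theorem 1 needs no outside result. The two applications use the following facts.

**Fact A** (Korhonen [13]). Given a graph G and an integer s, in time 2^{O(s)}|V(G)| one can either find a tree decomposition of width at most 2s + 1 or conclude that G has treewidth greater than s.

This replaces Bodlaender's exact treewidth algorithm [14], which [1] uses at the same step.

**Fact B** ([3, Section 12.7]). Suppose G has a rooted tree decomposition whose root bag has t vertices and in which no bag is larger. Then G, with the root bag as its boundary, lies in 𝒰ₜ. For fixed t, an expression can be computed from the decomposition in linear time.

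Indeed, going down the tree, fill each bag to size t with vertices of its parent. Going up, use permutations and the operators uₐ to change the boundary of each child's graph to the current bag, and glue the results. At a leaf, start from a constant. Add each edge at the highest bag containing both its ends.

**Fact C** ([15, Chapter 12]). Given a tree decomposition, join any two vertices that share a bag. The resulting graph is chordal, and each of its cliques lies in a bag.

## 2. The Myhill–Nerode theorem

**Lemma 4.** *For every property F ⊆ 𝒰ₜ, all operators preserve ∼_F, and F is a union of classes of ∼_F.*

*Proof.* Let π be a permutation of the labels, and let b be the colour of the vertex labelled 1 in G. Then

$$
\begin{aligned}
(G\oplus J)\oplus K&\cong G\oplus(J\oplus K), &\qquad e(G)\oplus K&\cong G\oplus e(K),\\
\pi(G)\oplus K&\cong G\oplus\pi^{-1}(K), & u_a(G)\oplus K&\cong G\oplus u_b(K).
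\end{aligned}
$$

The first three identities are immediate. In the fourth, both sides are G and K glued along the labels 2, …, t only.

If J, K ∈ 𝒰ₜ, each right-hand side applies to G a test that lies in 𝒰ₜ and depends on G only through its sort. So a test that distinguishes the images of G and G′ under an operator yields a test that distinguishes G and G′. Since ⊕ is commutative, this covers both of its arguments.

Finally, the graph of t isolated boundary vertices of any sort lies in 𝒰ₜ and is neutral for ⊕. Using it as a test shows that F is a union of classes. ∎

**Proof of Theorem 1.**

(3) ⇒ (1). Take the classes of ∼_F as states, and add a rejecting sink for expressions that glue different sorts. By Lemma 4 the operators induce well-defined transitions. Accept the classes contained in F.

(1) ⇒ (3). Suppose expressions T and T′ have values of the same sort and reach the same state of a deterministic automaton. Then T ⊕ S and T′ ⊕ S reach the same state for every expression S, so the two values are equivalent. There are finitely many sorts and states.

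(2) ⇔ (3). A graph G ⊕ K is proper only if both G and K are, and F contains only proper graphs. Improper tests therefore distinguish nothing, so the proper graphs meet exactly p classes of ∼_F. Likewise, all improper graphs of one sort are equivalent, so they add at most 2ᵗ classes. Hence p ≤ q ≤ p + 2ᵗ. ∎

## 3. Cutwidth

Fix k and put c = 2k + 1. Give weight k + 1 to each vertex of colour 1 and weight 1 to each vertex of colour 2. Write w(X) for the total weight of a set X. Call a path decomposition *light* if every bag has weight at most c.

**Lemma 5.** *Suppose every hyperedge of H has at least two vertices. Then H has cutwidth at most k if and only if I(H) has a light path decomposition.*

*Proof.* Given an ordering with cuts of size at most k, list the two bags Cᵢ₋₁ ∪ {vᵢ} and Cᵢ ∪ {vᵢ} for i = 1, …, n. Each has weight at most c. A hyperedge occurs exactly from the second bag of its first vertex to the first bag of its last vertex. It therefore shares a bag with each of its vertices, and we have a path decomposition.

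Conversely, a light bag contains at most one vertex of H. So the vertices of H occupy disjoint intervals of bags. Order them from left to right. A hyperedge in Cᵢ occurs at or before the last bag containing vᵢ, and also after it. It therefore lies in that bag, which has room for only k hyperedges. ∎

We now describe how two glued graphs can share the capacity c. Fix a sort, and identify boundary vertices with their labels. A *schedule* of length r is a sequence of pairs (Sⱼ, αⱼ), for 1 ≤ j ≤ r, where Sⱼ ⊆ {1, …, t} and αⱼ is an integer with 0 ≤ αⱼ ≤ c − w(Sⱼ). Its *complement* replaces each αⱼ by c − w(Sⱼ) − αⱼ.

A graph *meets* the schedule if it has a path decomposition made of r consecutive nonempty *runs* of bags, such that every bag in run j has boundary part Sⱼ and an interior part of weight at most αⱼ.

**Lemma 6.** *The graph G ⊕ K has a light path decomposition if and only if there is a schedule of length at most ρ = (2t + 1)(8c + 5) such that G meets it and K meets its complement.*

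*Proof.* Write a bag of G ⊕ K as S ∪ A ∪ B, where S is in the boundary, A in the interior of G, and B in the interior of K. A sequence of such bags is a path decomposition of G ⊕ K exactly when its restrictions to G and to K are path decompositions. Repeating a bag in place does not affect whether a sequence is a path decomposition.

(⇐) For each j in turn, go through run j of G while holding K at the first bag of its run j. Then go through run j of K while holding G at the last bag of its run j. The unions of the current bags form a light path decomposition.

(⇒) Take a light path decomposition. Each boundary vertex enters and leaves at most once, so the decomposition splits into at most 2t + 1 stretches on which S is constant. Consider one stretch, and denote its bags by pairs (Aₓ, Bₓ).

Call x a *record* if w(Aₓ) is strictly smaller than all earlier values in the stretch, or strictly smaller than all later ones. There are at most 2c + 2 records, and they include both ends of the stretch. If i < j are consecutive records, then

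$$w(A_i)\le w(A_x)\quad\text{and}\quad w(A_j)\le w(A_x)\qquad\text{for } i<x<j. \tag{1}$$

Indeed, suppose w(Aₓ) < w(Aᵢ). Then i must be a record of the first kind. The first index after i with a smaller value is then also a record, and it precedes j. This is a contradiction. The argument for j is symmetric.

If there are bags strictly between i and j, choose h with i < h < j minimizing w(Bₕ). Replace those bags by three runs, each listed by increasing x:

$$(A_i,B_x)_{\,i<x\le h},\qquad (A_x,B_h)_{\,i<x<j},\qquad (A_j,B_x)_{\,h\le x<j}.$$

The restrictions to G and to K change only by repeating bags. By (1) and the choice of h, each new bag indexed by x weighs no more than the old bag (Aₓ, Bₓ). So we still have a light path decomposition.

Do this between all consecutive records, and make each record a run of its own. Each stretch now has at most (2c + 2) + 3(2c + 1) = 8c + 5 runs.

In each run, S is constant and so is one of A and B. Hence w(S) + max w(A) + max w(B) ≤ c on that run. The pairs (S, max w(A)) form the required schedule. ∎

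Define the *type* of a t-boundaried graph G to be its sort together with the set of schedules of length at most ρ that it meets. The number of types is at most a computable number N = N(k, t).

The type can be computed by exhaustive search. Indeed, each vertex enters and leaves a path decomposition at most once, so deleting repetitions within runs leaves at most 2|V(G)| + ρ bags.

Let P ⊆ 𝒰ₜ be the property of having a light path decomposition. By Lemma 6, graphs in 𝒰ₜ of equal type are equivalent under ∼_P.

**Proof of Theorem 2.** We may assume n ≥ 1. Discard hyperedges of size at most one, since they lie in no cut. Every remaining hyperedge containing vᵢ lies in Cᵢ₋₁ ∪ Cᵢ. We may therefore reject as soon as we have read more than 2kn incidences of the remaining hyperedges.

By Lemma 5, it suffices to decide whether I(H) has a light path decomposition. If it does, its treewidth is at most 2k. Using Facts A and B, we either reject or obtain an expression for I(H) with some t ≤ 4k + 2.

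Evaluate this expression from the leaves upward, keeping a table with at most one graph of each type. The table starts empty. At each node:

1. Apply the node's operator to the graphs assigned to its children.
2. Compute the type of the result. If this type is new, store the result in the table.
3. Assign to the node the stored graph of that type.

By Lemma 4 and induction, each node is assigned a graph equivalent under ∼_P to the value of its subexpression. So it suffices to test the graph at the root for membership in P, which we do by exhaustive search.

There are at most N table entries. Each is a constant or arises from earlier entries by one operator, which at most doubles the largest number of vertices. Thus every graph handled has at most t·2ᴺ vertices. The work per node is therefore bounded by a computable function of k. ∎

**Remark (the large universe).** The proof in [1] also shows that cutwidth at most k has finite index over *all* t-boundaried hypergraphs. Lemmas 5 and 6 give this too, and only hyperedges of size at most one need care. Delete the unlabelled ones. For each labelled hyperedge, note its boundary vertices and whether it has zero, one or more interior vertices. For any test, these data determine which labelled hyperedges have size at most one after gluing. Also note the type of the incidence graph after deleting each possible set of labelled hyperedges. Hypergraphs that agree on all these finitely many data are equivalent.

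**Remark (finding an ordering).** In Lemma 5, replace each colour-1 vertex of I(H) by a clique of k + 1 twins. The new graph has pathwidth at most 2k if and only if H has cutwidth at most k. One direction follows by expanding the light bags. For the other, keep a vertex only in the bags containing all its copies; by Fact C this gives a light path decomposition of I(H). The constructive linear-time pathwidth algorithm of [5, 14] therefore also yields the constructive theorem of Hamm [7]. The proof of Theorem 2 above does not use that algorithm.

## 4. Hypertree widths

A tree decomposition of a hypergraph is one of its primal graph, in which two vertices are adjacent if they share a hyperedge. As in [1], isolated vertices are ignored. A *fractional cover* of a vertex set assigns nonnegative weights to the hyperedges so that each vertex of the set receives total weight at least 1.

We have fhw ≤ k if some tree decomposition has, for every bag, a fractional cover of total weight at most k. For ghw, the weights must be 0 or 1. For hw, the tree is in addition rooted, and a hyperedge used to cover a bag may have no vertex that occurs below that bag but not in it. Thus fhw ≤ ghw ≤ hw, and hw ≤ k if every bag is exactly a union of k hyperedges.

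### The construction

Let U be a set of 2k vertices containing Z = {z₀, z₁, z₂, z∗}. Numerical subscripts of z are read modulo 3. For n, m ≥ 1, let Lₙ have vertex set U ∪ {x₀, …, x₃ₙ}, and let Rₘ have vertex set U ∪ {y₀, …, y₃ₘ}. Their *main hyperedges* are, respectively,

$$
\begin{aligned}
X_i&=\{x_i,x_{i+1},z_i,z_{i+1}\} &&(0\le i<3n),\\
Y_j&=\{y_j,y_{j+1},z_{j+2},z_*\} &&(0\le j<3m).
\end{aligned}
$$

In both hypergraphs, every two-element set meeting U is also a hyperedge.

The boundary consists of U and the two ends of the path. It is labelled so that gluing identifies the two copies of U, x₀ with y₀, and x₃ₙ with y₃ₘ. Pad the boundary to size t with isolated vertices, which do not affect the widths.

Both hypergraphs lie in ℋₜ by Fact B. For Lₙ, take the boundary as the root bag. Follow it by the path of bags

U ∪ {x₃ₙ, xᵢ, Xᵢ},  U ∪ {x₃ₙ, Xᵢ, xᵢ₊₁}  (i = 0, …, 3n − 1),

and attach a leaf bag of size three for each two-element hyperedge. These bags have size at most 2k + 3 ≤ t. The same works for Rₘ.

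### Proof of Theorem 3

We show that Lₙ ⊕ Rₘ has hw ≤ k if n = m, and fhw > k if n ≠ m. Then L₁, L₂, … are pairwise inequivalent for each of the three properties.

If n = m, the bags U ∪ Xᵢ ∪ Yᵢ, for 0 ≤ i < 3n, form a path decomposition. Each is the union of Xᵢ, Yᵢ and k − 2 pairs partitioning U ∖ Z. So hw ≤ k.

Now let n ≠ m, and take any tree decomposition of Lₙ ⊕ Rₘ. The two paths form a cycle C of length at least 6. Give xᵢ and yᵢ the *phase* i mod 3. The two shared ends have phase 0.

**Step 1: some bag contains U and a vertex of each phase.** For v, v′ on C, let δ(v, v′) ∈ {−1, 0, 1} be congruent modulo 3 to the phase of v′ minus the phase of v. This function is antisymmetric, and its sum around C is 3n − 3m ≠ 0.

In the chordal graph of Fact C, choose a shortest cycle that uses only vertices of C and has nonzero sum. A chord would split it into two shorter cycles whose sums add up to its own. So it has no chord, and is a triangle. A triangle with a repeated phase has sum zero, so this triangle has all three phases. Together with U it forms a clique, which lies in a bag.

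**Step 2: this bag has no fractional cover of weight at most k.** Suppose it has one. Every hyperedge contains at most two of the 2k vertices of U. So each vertex of U receives weight exactly 1, and hyperedges with only one vertex in U have weight 0. In particular, vertices of C receive weight only from main hyperedges.

For i ∈ {0, 1, 2}, let aᵢ be the total weight of the Xⱼ with j ≡ i (mod 3), and let bᵢ be that of the Yⱼ with j ≡ i (mod 3). Put a = a₀ + a₁ + a₂ and b = b₀ + b₁ + b₂.

Two of the triangle's vertices are not consecutive on C, so they share no main hyperedge. Hence a + b ≥ 2. The main hyperedges give total weight 2(a + b) to the four vertices of Z, each of which receives at most 1. So a + b = 2, and each vertex of Z receives exactly 1 from the main hyperedges.

At z∗ this gives b = 1, and hence a = 1. At zᵢ₊₂ it gives (1 − aᵢ) + bᵢ = 1. Thus aᵢ = bᵢ for every i.

A vertex of phase i lies only in main hyperedges with subscripts congruent to i − 1 or i. The triangle's vertices of phases 1 and 2 each lie on just one of the two paths. Covering them therefore requires

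a₀ + a₁ ≥ 1 and a₁ + a₂ ≥ 1.

Since a = 1, we get a₀ = a₂ = 0, and so b₀ = b₂ = 0. The triangle's vertex of phase 0 then receives no weight, a contradiction. ∎
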